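# Complete reconstruction of multimode squeezing from time-resolved density correlations in toroidal Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study which properties of the linear quantum fluctuations in a quasi-two-dimensional Bose-Einstein condensate can be inferred from *equal-time* density correlations. Following these correlations in time is not sufficient in general, because charges associated with continuous symmetries remain hidden. I show that a single flash of a Gaussian laser beam, such as the one piercing a toroidal trap, removes every ambiguity. The correlations with and without the flash, during an arbitrarily short interval, determine all second moments of the fluctuations. This holds without mode truncation for every smooth order parameter without zeros, with any flow and interaction strength, and for every state with finitely many non-condensed atoms. The amount of squeezing in each mode then follows in closed form, for arbitrary mode mixing and unknown initial occupations. In an isotropic torus at non-zero temperature, the moduli of all individual Bogoliubov coefficients are determined as well.

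## 1. Introduction

Ring-shaped condensates can be prepared by piercing a harmonic trap with a repulsive laser beam [1]. Besides supporting persistent currents, they serve as laboratory models of an expanding universe [2, 3]. A rapid change of the trap or of the interaction strength squeezes their fluctuations, and the Bogoliubov coefficients of this process are the analogs of cosmological particle-creation amplitudes.

Uhlmann [4] proposed to read these coefficients off the temporal oscillations of the equal-time density correlator (see also [5]). He showed that the initial temperature drops out if the final background is stationary and different modes do not mix. For mixing modes, he stated without derivation that the moduli of all coefficients could be found. The oscillations have since been observed and used to infer pair production and entanglement [6, 7, 8], and the analysis has been carried over to other geometries [9].

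Later work aims at the entire covariance matrix. For homogeneous and isotropic states, it follows from the density spectrum and its time derivatives [10, 11]. For inhomogeneous systems, Gluza *et al.* [12] fit it to the correlations of one quadrature, evolving under a known time-independent Hamiltonian (see also [13]). Related schemes use quenches in optical lattices [14].

Two difficulties remain. Firstly, a quenched torus generally breathes, so that there are no stationary modes to fit. Secondly, density correlations are incomplete even in the simplest case: a homogeneous gas reveals only the sum of the occupations of counter-propagating modes [15]. I know of no earlier result showing that a fixed set of density measurements determines the fluctuations on a general background.

Two oscillators of equal frequency illustrate both the obstruction and its remedy. The moments $\langle \hat x_i\hat x_k\rangle(t)$ do not depend on the angular momentum $\langle\hat x_1\hat p_2-\hat x_2\hat p_1\rangle$. After a kick $\hat p_1\to\hat p_1+\epsilon\hat x_1$, $\hat p_2\to\hat p_2-\epsilon\hat x_2$, however, it appears in the second time derivative of $\langle\hat x_1\hat x_2\rangle$. This is how a cylindrical lens reveals the twist of a laser beam [16]. A condensate has infinitely many modes, which depend on the background, so it is not evident that any one kick could expose them all. I will show that a Gaussian phase imprint does so for every background without zeros.

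The Article proceeds as follows. Section 2 brings the field equations into a co-moving form. In Sec. 3, I relate the Bogoliubov coefficients to the second moments, identify what undisturbed correlations miss, and derive the main result. The torus is treated in Sec. 4, two examples follow in Sec. 5, and Sec. 6 discusses the results. Two steps of the proof are given in the Appendix.

## 2. Field equations

With $\hbar=1$, the order parameter $\Psi=\sqrt\varrho\,e^{iS}$ of a planar condensate obeys

$$
i\partial_t\Psi=\Big[-\frac{\nabla^2}{2m}+V(\mathbf r,t)+U(t)|\Psi|^2\Big]\Psi . \tag{1}
$$

The measurement starts at a time $t_0$ after the quench. From then on, $V$, $U$ and $\Psi$ shall be smooth. I assume that $\Psi(t_0)$ is normalizable and has no zeros, but require no symmetry. The flow velocity is $\mathbf v=\nabla S/m$, and $D_t=\partial_t+\mathbf v\cdot\nabla$.

The linear fluctuations $\hat\chi$ have zero mean and are taken orthogonal to $\Psi$, as in the number-conserving Bogoliubov theory [17]. Their state need not be Gaussian. I only demand that the depletion $N_{\rm ex}=\int d^2r\,\langle\hat\chi^\dagger\hat\chi\rangle$ be finite. Writing

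$$
\hat\chi=e^{iS}\,\frac{\hat x+i\hat p}{\sqrt2},\qquad 
\delta\hat\varrho=\sqrt{2\varrho}\;\hat x,\qquad 
\delta\hat S=\frac{\hat p}{\sqrt{2\varrho}}, \tag{2}
$$

the Bogoliubov-de Gennes equations become

$$
\partial_t\delta\hat\varrho+\nabla\cdot(\mathbf v\,\delta\hat\varrho)=\mathcal L\,\delta\hat S,\qquad 
D_t\,\delta\hat S=-\mathcal B\,\delta\hat\varrho , \tag{3}
$$

up to an irrelevant spatially constant term in the phase. Here

$$
\mathcal L=-\frac1m\nabla\cdot\varrho\nabla,\qquad \mathcal B=U+\frac14\,\varrho^{-1}\mathcal L\,\varrho^{-1},
$$

so the quantum pressure is fully included.

For real, smooth test functions of compact support, I introduce an inner product and a symmetric strain operator $\mathcal E$ through

$$
(f,g)=\frac1m\int d^2r\,\varrho\,\nabla f\cdot\nabla g,\qquad 
(f,\mathcal Eg)=\frac1m\int d^2r\,\varrho\,(\partial_if)(\partial_iv_k)(\partial_kg). \tag{4}
$$

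Completing the test functions gives a Hilbert space $\mathcal H$ of functions modulo constants. The continuity equation implies $\frac{d}{dt}\int\varrho F=\int\varrho D_tF$. Together with $D_t\partial_if=\partial_iD_tf-(\partial_iv_k)\partial_kf$, this yields

$$
\frac{d}{dt}(f,g)=(D_tf,g)+(f,D_tg)-2(f,\mathcal Eg). \tag{5}
$$

The smeared fluctuations

$$
\hat q[f]=\int d^2r\,f\,\delta\hat\varrho,\qquad 
\hat\jmath[f]=(f,\delta\hat S)=\int d^2r\,(\mathcal Lf)\,\delta\hat S \tag{6}
$$

satisfy $[\hat q[f],\hat\jmath[g]]=i(f,g)$. By Eqs. (3) and (5), they evolve as

$$
\begin{aligned}
\frac{d}{dt}\hat q[f]&=\hat q[D_tf]+\hat\jmath[f],\\
\frac{d}{dt}\hat\jmath[f]&=\hat\jmath[D_tf]-2\hat\jmath[\mathcal Ef]-\hat q[\mathcal{BL}f].
\end{aligned}\tag{7}
$$

Although $\mathcal E$ is non-local, $\mathcal{LE}f=-m^{-1}\partial_i[\varrho(\partial_iv_k)\partial_kf]$ is again a test function. All terms in (7) are therefore well defined, however dilute the edge of the cloud is.

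## 3. Quasi-particles and observables

### 3.1 Quasi-particles

Let the initial quasi-particles have $\langle\hat a_\lambda\hat a_\mu\rangle=0$ and $\langle\hat a^\dagger_\lambda\hat a_\mu\rangle=(\nu_\lambda-\frac12)\delta_{\lambda\mu}$, with unknown bounded $\nu_\lambda\ge\frac12$. This includes all thermal states. At $t_0$, choose any complete set of final modes,

$$
\hat b_\kappa=\sum_\lambda\big(\alpha_{\kappa\lambda}\hat a_\lambda+\beta^*_{\kappa\lambda}\hat a_\lambda^\dagger\big),\qquad
\mathcal M=\begin{pmatrix}\alpha&\beta^*\\ \beta&\alpha^*\end{pmatrix},
$$

with bounded $\mathcal M$. After a quench to $U=0$, these may simply be atoms in orbitals orthogonal to the condensate.

Suppose for the moment that the covariance matrix $\mathcal C_{ik}=\frac12\langle\{\hat\xi_i,\hat\xi_k^\dagger\}\rangle$ of $\hat\xi=(\hat b,\hat b^\dagger)$ is known. The coefficients then follow from its standard normal form [18]. With $\Sigma={\rm diag}(1,-1)$, one has $\mathcal C=\mathcal M\,{\rm diag}(\nu,\nu)\,\mathcal M^\dagger$ and $\mathcal M^\dagger\Sigma=\Sigma\mathcal M^{-1}$, so that

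$$
\mathcal C\Sigma=\mathcal M\,{\rm diag}(\nu,-\nu)\,\mathcal M^{-1}. \tag{8}
$$

The spectrum is real and avoids $(-\frac12,\frac12)$. Replacing each eigenvalue by its sign gives ${\rm sgn}(\mathcal C\Sigma)=\mathcal M\mathcal M^\dagger\Sigma$, whose upper left block is $1+2\beta^*\beta^T$. Hence

$$
\sum_\lambda\beta^*_{\kappa\lambda}\beta_{\kappa'\lambda}
=\frac12\big[{\rm sgn}(\mathcal C\Sigma)-1\big]_{\kappa\kappa'} . \tag{9}
$$

The diagonal elements count the particles squeezed out of the vacuum into each final mode. The initial occupations have dropped out, as has any overall calibration factor in $\mathcal C$. It remains to obtain $\mathcal C$ from density measurements.

### 3.2 Observables

The second moments are contained in

$$
X(f,g)=\langle\hat q[f]\hat q[g]\rangle,\quad 
Y(f,g)=\tfrac12\langle\{\hat q[f],\hat\jmath[g]\}\rangle,\quad 
Z(f,g)=\langle\hat\jmath[f]\hat\jmath[g]\rangle .
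$$

Only $X$, the smeared equal-time density correlator, is measured. Let the test functions move with the fluid, $D_tf=D_tg=0$. Equations (7) then give

$$
\dot X(f,g)=Y(f,g)+Y(g,f), \tag{10}
$$

$$
\begin{aligned}
\ddot X(f,g)={}&2Z(f,g)-2Y(f,\mathcal Eg)-2Y(g,\mathcal Ef)\\
&-X(f,\mathcal{BL}g)-X(g,\mathcal{BL}f).
\end{aligned}\tag{11}
$$

These relations extend those of Ref. [10] to arbitrary backgrounds. Their coefficients involve only $U$, $\varrho$ and $\mathbf v$, and no knowledge of the preceding quench is needed. Equation (10) fixes the symmetric part of $Y$, and Eq. (11) fixes $Z$ once all of $Y$ is known. The only missing quantity is thus the antisymmetric part of the density-phase correlations.

### 3.3 Time-dependent correlations

To see whether a longer observation supplies it, take an orthonormal basis $f_i$ of $\mathcal H$ and transport it according to $D_tf_i=\mathcal Ef_i$. By (5), it stays orthonormal. The operators $\hat q_i=\hat q[f_i]$ and $\hat\pi_i=d\hat q_i/dt=\hat\jmath[f_i]+\hat q[\mathcal Ef_i]$ are canonically conjugate. In $d\hat\pi_i/dt$, all terms containing $\hat\jmath$ cancel, leaving

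$$
\frac{d^2\hat q_i}{dt^2}=-\sum_kK_{ik}\hat q_k,\qquad 
K_{ik}=(f_i,\mathcal{BL}f_k)-\frac{d}{dt}(f_i,\mathcal Ef_k)-(\mathcal Ef_i,\mathcal Ef_k). \tag{12}
$$

The matrix $K(t)$ is symmetric. Similar forms are used in multi-field inflation [19].

In this subsection only, I truncate (12) to a finite number of modes. Suppose two states have the same $\langle\hat q_i\hat q_k\rangle$ throughout an interval. Let $y$ and $z$ be their differences in $\frac12\langle\{\hat q_i,\hat\pi_k\}\rangle$ and $\langle\hat\pi_i\hat\pi_k\rangle$. Then

$$
y+y^T=0,\qquad \dot y=z,\qquad \dot z=[y,K].
$$

The matrix $z$ is both symmetric and antisymmetric, so it vanishes. Therefore

$$
y=-y^T={\rm const},\qquad [y,K(t)]=0\quad\text{throughout the interval}. \tag{13}
$$

Conversely, every such $y$ solves the equations of motion with $z=0$ and leaves the density correlations unchanged.

Thus exactly one number is hidden for each independent continuous rotation $e^{sy}$ of the modes that preserves the dynamics. It is the mean of the conserved charge $\sum_{ik}y_{ik}\hat q_i\hat\pi_k$. The imbalance of counter-propagating phonons [15] is an example. A method that works for every background and every state must therefore disturb the condensate.

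### 3.4 Correlations after a flash

In a second series of runs, let a short pulse of a Gaussian beam imprint a phase at $t_0$,

$$
\hat\Psi\to e^{-i\Theta}\hat\Psi,\qquad \Theta=\Theta_0\,e^{-r^2/\sigma^2},\qquad \Theta_0\ne0 . \tag{14}
$$

This leaves $\varrho$, $\delta\hat\varrho$ and $\delta\hat S$ unchanged, but shifts $\mathbf v$ by $-\nabla\Theta/m$. The strain operator becomes $\mathcal E+\mathcal E_\Theta$, where

$$
(f,\mathcal E_\Theta g)=-\frac1{m^2}\int d^2r\,\varrho\,(\partial_if)(\partial_i\partial_k\Theta)(\partial_kg) \tag{15}
$$

defines a bounded self-adjoint operator on $\mathcal H$.

Start from the same test functions in both series and let them follow the respective flow. Subtracting the two versions of (11) just after $t_0$ gives the measurable signal

$$
D(f,g)\equiv\ddot X_{\rm flash}(f,g)-\ddot X(f,g)=-2Y(f,\mathcal E_\Theta g)-2Y(g,\mathcal E_\Theta f). \tag{16}
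$$

Now suppose that two states give the same $X$, $\dot X$, $\ddot X$ and $D$ at $t_0$. By (10), their difference $\Delta Y$ is antisymmetric. Appendix A.1 shows that finite depletion then implies $\Delta Y(f,g)=(f,Wg)$ with an antisymmetric Hilbert-Schmidt operator $W$ on $\mathcal H$. Equation (16) becomes

$$
[W,\mathcal E_\Theta]=0 . \tag{17}
$$

If $W\neq0$, the compact operator $W^TW$ has a positive eigenvalue with a finite-dimensional eigenspace. By (17), this space is invariant under $\mathcal E_\Theta$ and so contains an eigenvector of $\mathcal E_\Theta$. But Appendix A.2 proves that $\mathcal E_\Theta$ has *no* eigenvectors, whatever the density profile. Consequently $W=0$, and (11) gives $\Delta Z=0$. This proves the main result:

> *Let the order parameter be smooth, normalizable and free of zeros at $t_0$, with arbitrary trap, flow and interaction strength. Among all states of the linear fluctuations with finite depletion, the data $X$, $\dot X$, $\ddot X$ and $D$ at $t_0$ determine the covariance matrix uniquely. One Gaussian flash of any centre, width and non-zero strength suffices. For the initial states of Sec. 3.1, the squeezing of every mode then follows from Eq. (9).*

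Three further consequences concern the implementation.

Firstly, the pulse need not be short. If the beam is simply switched on, $V\to V+\Theta/\tau$, then $\partial_t\mathbf v$ jumps instead of $\mathbf v$. In the time derivative of (11), only $\partial_t\mathcal E$ differs between the two series at $t_0$. The third derivatives of $X$ therefore differ by $D/\tau$.

Secondly, four hold times suffice for any family of states whose second moments span a finite-dimensional space. These are $t_0$, $t_0+\tau$ and $t_0+2\tau$ without the flash and $t_0+\tau$ with it, for every sufficiently small $\tau$. Indeed, finitely many pairs of test functions already make the linear map to $(X,\dot X,\ddot X,D)$ injective on such a space. The finite differences converge to this map, and injectivity is an open condition.

Thirdly, the inversion is explicit whenever the antisymmetric part $Y_a=Y-\frac12\dot X$ is itself Hilbert-Schmidt on $\mathcal H$. With $\mathcal K=[\,\cdot\,,\mathcal E_\Theta]$, Eq. (16) reads $\mathcal KY_a=-\frac12(D+\{\dot X,\mathcal E_\Theta\})$. On Hilbert-Schmidt operators, $\mathcal K$ is self-adjoint, and it has no kernel by the argument above. The spectral theorem gives

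$$
Y_a=-\frac12\lim_{\epsilon\to0}\frac{\mathcal K}{\mathcal K^2+\epsilon^2}\big(D+\{\dot X,\mathcal E_\Theta\}\big). \tag{18}
$$

## 4. Toroidal condensate

For the trap of Ref. [4],

$$
V(r)=\frac{m\omega^2r^2}{2}+V_0\,e^{-r^2/\sigma^2},
$$

the flash (14) is a brief change of $V_0$, so no additional beam is needed. The radial breathing excited by the quench is fully covered.

In this geometry one can go beyond the sums (9). According to (8), the columns $(\alpha_{\kappa\lambda},\beta_{\kappa\lambda})$ are eigenvectors of $\mathcal C\Sigma$ with eigenvalues $\nu_\lambda$. An isotropic quench does not couple different azimuthal numbers $n$. Each column is therefore fixed up to a phase if the $\nu_\lambda$ are distinct at given $n$. At non-zero temperature, this requires non-degenerate initial frequencies.

For an isotropic condensate at rest with $U\ge0$, this is always the case. Insert $\delta\varrho=\varrho\,u(r)\cos n\phi\,\cos\Omega t$ and $\delta S=w(r)\cos n\phi\,\sin\Omega t$ with $\Omega>0$ into (3):

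$$
\begin{aligned}
\frac{(r\varrho w')'}{r\varrho}&=\frac{n^2}{r^2}\,w+m\Omega\,u,\\
\frac{(r\varrho u')'}{r\varrho}&=\Big(\frac{n^2}{r^2}+4mU\varrho\Big)u+4m\Omega\,w .
\end{aligned}\tag{19}
$$

The solutions regular at the origin form a two-dimensional space, labelled by $(u,w)\simeq(c_1,c_2)\,r^{|n|}$. If $\Omega$ were degenerate, all of them would be normalizable modes, including the one with $c_1=c_2=1$. For this solution, $r\varrho u'$ and $r\varrho w'$ start from zero and increase as long as $u,w>0$. Hence $u$ and $w$ stay positive everywhere. A normalizable mode, however, obeys

$$
-m\Omega\int dr\,r\varrho\,uw=\int dr\,r\varrho\Big(w'^2+\frac{n^2w^2}{r^2}\Big)\ge0,
$$

which is a contradiction.

*For such an initial condensate at any non-zero, unknown temperature, and any isotropic quench, the data therefore determine every $|\alpha_{\kappa\lambda}|$, every $|\beta_{\kappa\lambda}|$ and every initial occupation.* This establishes the multimode statement of Ref. [4] under a precise condition. At zero temperature that statement fails in general. A unitary mixing of the $\hat a_\lambda$ preserves the vacuum, and hence the final state, while changing the individual moduli. The sums (9) are unaffected.

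The same argument shows when the flash can be omitted. Let the final background also be isotropic and at rest with $U\ge0$, and let the state be known to be invariant under rotations and reflections. In the eigenmode basis, Eqs. (12) decouple, so no truncation is needed in Sec. 3.3. By symmetry, $y$ consists of one real antisymmetric radial block for each $|n|$. Each block commutes with a non-degenerate diagonal matrix and must vanish.

## 5. Examples

### 5.1 Mixing of radial modes

If the variance of a mode oscillates between $X_-$ and $X_+$, the single-mode prescription [4] gives

$$
|\beta|^2=\frac{(\sqrt{X_+}-\sqrt{X_-})^2}{4\sqrt{X_+X_-}} . \tag{20}
$$

Equation (9) reduces to this expression without mixing. Consider instead the following Bogoliubov transformation of two radial modes with the same azimuthal standing wave:

$$
\hat b_1=\hat a_1+\epsilon(\hat a_2+\hat a_2^\dagger),\qquad 
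\hat b_2=\hat a_2-\epsilon(\hat a_1-\hat a_1^\dagger).
$$

The variance of the first mode oscillates between $\nu_1$ and $\nu_1+4\epsilon^2\nu_2$. For small $\epsilon$, Eq. (20) returns $\epsilon^4(\nu_2/\nu_1)^2$, whereas the true value is $\sum_\lambda|\beta_{1\lambda}|^2=\epsilon^2$. The single-mode estimate thus depends on the initial occupations, and even in the vacuum it can be wrong by an arbitrarily large factor. Equation (9) gives $\epsilon^2$ for all $\nu_1$ and $\nu_2$.

### 5.2 Thin ring

Equations (4)–(11), (15) and (16) also hold on a one-dimensional ring of radius $R$. For $N$ uniformly distributed atoms at rest and a flash $\Theta=\Theta_0\cos\phi$, the inversion is elementary. Extend all forms bilinearly to complex functions and put $e_n=\sqrt{m/N}\,R\,e^{in\phi}/(in)$ and $e_0=0$. For non-zero $n$ and $k$,

$$
(e_{-n},e_k)=\delta_{nk},\qquad \mathcal E_\Theta e_n=\frac\gamma2(e_{n+1}+e_{n-1}),\qquad \gamma=\frac{\Theta_0}{mR^2}.
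$$

In terms of phonons with frequencies $\Omega_n$,

$$
\hat q[e_{-n}]=\frac{\hat b_n+\hat b^\dagger_{-n}}{\sqrt{2\Omega_n}},\qquad 
\hat\jmath[e_n]=i\sqrt{\frac{\Omega_n}{2}}\,\big(\hat b_n^\dagger-\hat b_{-n}\big).
$$

Take a rotation-invariant state with $N_n=\langle\hat b_n^\dagger\hat b_n\rangle$ and $c_n=\langle\hat b_n\hat b_{-n}\rangle$. The only non-zero elements of $Y$ are

$$
Y_n=Y(e_{-n},e_n)={\rm Im}\,c_n+\frac i2(N_n-N_{-n}).
$$

Equation (16) gives $D(e_{-n},e_{n+1})=-\gamma(Y_n+Y_{n+1}^*)$ for $n\ge1$. The imaginary parts telescope, and since $N_{\pm n}\to0$ at large $n$,

$$
N_n-N_{-n}=-\frac2\gamma\sum_{k\ge n}{\rm Im}\,D(e_{-k},e_{k+1}). \tag{21}
$$

The undisturbed oscillations supply $N_n+N_{-n}$ and $c_n$. With (21), the entanglement condition $|c_n|^2>N_nN_{-n}$, which is necessary and sufficient for Gaussian states [15], can be evaluated from density images without assuming $N_n=N_{-n}$.

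## 6. Discussion

In summary, equal-time density correlations, recorded with and without one Gaussian flash, determine all second moments of the linear fluctuations of a planar condensate. Compared with the single-mode method [4], the modes may mix, the background may move, and no oscillation period has to elapse. Compared with covariance reconstruction [10–13], neither homogeneity nor a stationary mode basis is required, and uniqueness is proved in the continuum. The result includes the counter-propagating imbalance that undisturbed correlations miss [15]. As the proof uses no symmetry, it also covers rings with barriers, sonic horizons and expanding clouds, provided that the order parameter has no zeros at $t_0$.

The result is exact within the linearized theory, and corrections beyond that theory have not been considered. It requires images that resolve the radial as well as the azimuthal direction. Finally, it is a statement about noise-free data. Equation (18) regularizes the inversion, but I have not derived an error bound that is uniform over all modes, and fluctuations in very dilute regions will give weak signals. The number of runs needed for a given accuracy has to be estimated for each experiment.

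## Appendix A. Details of the uniqueness proof

### A.1 Finite depletion

For $N_{\rm ex}<\infty$, the second moments of $\hat x$ and $\hat p$ are bounded operators on $L^2$. The kernel $\langle\hat\chi^\dagger\hat\chi\rangle$ is positive with trace $N_{\rm ex}$. For any normalized orbital $u$ and any orthonormal basis labelled by $k$, the Cauchy-Schwarz inequality gives

$$
|\langle\hat\chi_u\hat\chi_k\rangle|^2\le(1+N_{\rm ex})\langle\hat\chi_k^\dagger\hat\chi_k\rangle .
$$

Maximizing over $u$ and summing over $k$ bounds the squared Hilbert-Schmidt norm of $\langle\hat\chi\hat\chi\rangle$ by $N_{\rm ex}(1+N_{\rm ex})$. After removing the phases $e^{iS}$, the imaginary parts of these two kernels add up to $\frac12\langle\{\hat x,\hat p\}\rangle$. Its difference $\mathsf Y$ between two states is therefore Hilbert-Schmidt.

Let $\mathcal A=(2\varrho)^{-1/2}\mathcal L\,(2\varrho)^{-1/2}$, and write $F=\sqrt{2\varrho}\,f$ and $G=\sqrt{2\varrho}\,g$. Then

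$$
\hat q[f]=\int F\hat x,\quad \hat\jmath[g]=\int(\mathcal AG)\,\hat p,\quad 
(f,g)=\int F\mathcal AG,\quad \Delta Y(f,g)=\int F\,\mathsf Y\mathcal AG .
$$

On a complete manifold with a smooth positive weight, the weighted Laplacian is essentially self-adjoint on smooth functions of compact support [20]. The test functions thus form a core for $\mathcal A$, whose only zero mode is $\sqrt\varrho$. It follows that the functions $\mathcal AG$ are dense in the space orthogonal to the condensate, so $X$, $Y$ and $Z$ fix all second moments. It also follows that the antisymmetry of $\Delta Y$ extends to the whole domain of $\mathcal A$.

Let $u_i$ be the orthonormal eigenfunctions of $\mathcal A$ with eigenvalues $A_i>0$. The functions $u_i/\sqrt{2\varrho A_i}$ form an orthonormal basis of $\mathcal H$, in which $\Delta Y$ has the elements $W_{ik}=\mathsf Y_{ik}\sqrt{A_k/A_i}$. By antisymmetry,

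$$
\sum_{ik}W_{ik}^2=-\sum_{ik}W_{ik}W_{ki}=-\sum_{ik}\mathsf Y_{ik}\mathsf Y_{ki}\le\sum_{ik}\mathsf Y_{ik}^2<\infty .
$$

If $\mathcal A$ has continuous spectrum, the same computation applies to the square-integrable kernel of $\mathsf Y$ in a spectral representation. Thus $W$ is Hilbert-Schmidt. The identity $\Delta Y(f,h)=(f,Wh)$ holds for test functions $f$ and all $h\in\mathcal H$ with $\mathcal Lh/\sqrt\varrho\in L^2$. This includes $h=\mathcal Eg$ and $h=\mathcal E_\Theta g$, as required in Sec. 3.4.

### A.2 Absence of eigenvectors

Use polar coordinates about the centre of the flash. The density $\varrho(r,\phi)$ is smooth and positive, but need not be isotropic. In units of $2\Theta_0/\sigma^2$, the Hessian of $\Theta$ is diagonal, with radial and azimuthal entries

$$
h_1=\Big(\frac{2r^2}{\sigma^2}-1\Big)e^{-r^2/\sigma^2},\qquad h_2=-e^{-r^2/\sigma^2}.
$$

The function $h_1$ rises from $-1$ to $h_{\max}=2e^{-3/2}$ and then decays to zero. The function $h_2$ rises from $-1$ to zero, and $h_2<h_1$ for $r>0$.

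An eigenvector $f$ of $\mathcal E_\Theta$ would satisfy, for some real $\eta$ and all $g\in\mathcal H$,

$$
\int dr\,d\phi\,\big(P\,\partial_rf\,\partial_rg-Q\,\partial_\phi f\,\partial_\phi g\big)=0, \tag{A.1}
$$

where

$$
P=r\varrho\,(h_1-\eta),\qquad Q=\frac{\varrho}{r}\,(\eta-h_2).
$$

I will show that $\nabla f=0$.

If $\eta\le-1$ or $\eta\ge h_{\max}$, the integrand with $g=f$ is a definite form in $\nabla f$, of the same sign almost everywhere. The claim follows at once.

Otherwise, let $r_1$ be the first zero of $h_1-\eta$, which is simple. The inequalities $h_2<\eta<h_1$ hold on an interval $r_1<r<r_2$. For $\eta<0$, the radius $r_2$ is the zero of $h_2-\eta$. For $\eta>0$, it is the second zero of $h_1-\eta$, and for $\eta=0$ it is infinite. Equation (A.1) is hyperbolic on this interval and elliptic on either side. I treat the three regions in turn.

*Inner region.* Take $g=\zeta f$, where $\zeta(r)$ equals one up to $r_1-\epsilon$, falls linearly to zero at $r_1$, and vanishes beyond. On the transition layer, $P=O(\epsilon)$ and $|\zeta'|=1/\epsilon$. The term containing $\zeta'$ is therefore bounded by a constant times the integral of $|f\,\partial_rf|$ over the layer, which tends to zero with $\epsilon$. Hence

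$$
\int_{r<r_1}dr\,d\phi\,\big[P(\partial_rf)^2-Q(\partial_\phi f)^2\big]=0 .
$$

Since $P<0<Q$ in this disc, $f$ is constant there. I choose the constant to be zero.

*Hyperbolic region.* Let $r_0\ge r_1$ be the largest radius inside which $f$ vanishes, and suppose that $r_0<r_2$. I adapt the classical uniqueness argument for weak solutions of wave equations [21], allowing for $P(r_0)=0$.

For $s$ slightly larger than $r_0$, and $r_0\le r\le s$, define

$$
g(r,\phi)=\int_r^sf(r',\phi)\,dr',\qquad w(r,\phi)=\int_{r_0}^r\partial_\phi f(r',\phi)\,dr' .
$$

Continue $g$ by zero for $r>s$ and by $(r/r_0)\,g(r_0,\phi)$ for $r<r_0$, where it does not contribute to (A.1). Then $g\in\mathcal H$. On the annulus,

$$
\partial_rg=-f,\qquad \partial_\phi g=w(s)-w(r),\qquad \partial_\phi f=\partial_rw .
$$

Inserting this into (A.1) and integrating by parts in $r$ gives

$$
\int d\phi\,\big[P(s)f(s)^2+Q(r_0)w(s)^2\big]
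=\int_{r_0}^s\!dr\!\int d\phi\,\Big\{(\partial_rP)f^2-(\partial_rQ)\,[w(s)-w(r)]^2\Big\}. \tag{A.2}
$$

We have $Q(r_0)>0$, and $P$ has at most a simple zero at $r_0$. Just outside $r_0$, there is thus a constant $c$ with

$$
|\partial_rQ|\le c\,Q(r_0),\qquad \partial_rP\le\Big(\frac1{r-r_0}+c\Big)P .
$$

Define the non-negative quantity

$$
E(r)=\int d\phi\,\Big[P(r)f(r)^2+\tfrac12Q(r_0)w(r)^2\Big].
$$

Use $[w(s)-w(r)]^2\le2w(s)^2+2w(r)^2$ in (A.2). For $4c(s-r_0)\le1$, the term with $w(s)^2$ can be absorbed on the left, so that

$$
E(s)\le I(s)\equiv\int_{r_0}^sdr\,\Big(\frac1{r-r_0}+4c\Big)E(r). \tag{A.3}
$$

Both $f$ and $w$ vanish at $r_0$, and the Cauchy-Schwarz inequality yields

$$
\int d\phi\,\big[f(r)^2+w(r)^2\big]\le(r-r_0)\int_{r_0}^r\!dr'\!\int d\phi\,\big[(\partial_{r'}f)^2+(\partial_\phi f)^2\big]=o(r-r_0).
$$

The integral $I$ therefore converges, and $I(s)/(s-r_0)\to0$ as $s\to r_0$.

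By (A.3), $I'\le[(s-r_0)^{-1}+4c]\,I$. The function $e^{-4cs}I(s)/(s-r_0)$ is thus non-increasing. It is also non-negative and starts from zero, so it vanishes. Then $E=0$, and $f=0$ on an annulus beyond $r_0$. This contradicts the definition of $r_0$. Hence $f=0$ for all $r<r_2$.

*Outer region.* If $r_2$ is finite, set $g=f$ in (A.1). Only $r>r_2$ contributes. There, $P$ and $-Q$ have one and the same strict sign, so $\nabla f=0$ in this region too.

Thus $f=0$ in $\mathcal H$, and $\mathcal E_\Theta$ has no eigenvectors.
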